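\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bbm}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\BMO}{BMO}
\DeclareMathOperator{\Smooth}{Smooth}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\Sch}{\mathbf{S}}
\newcommand{\wh}{\widehat}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\1}{\mathbbm{1}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}

\title[Kato smoothness and Schatten norm estimates]
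{Kato smoothness and Schatten norm estimates: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frank and Pushnitski proved that $f(H_1)-f(H_0)$ lies in the Schatten class $\Sch_p$ if
$f\in B_{p,p}^{1/p}\cap\BMO$ and $H_1-H_0$ is a product of two operators that are Kato smooth in a
Schatten class sense. We give a short proof of this theorem for all admissible exponents, endpoints
included. It uses Duhamel's formula, Fourier series and the Lieb--Thirring trace inequality.
It requires no theory of double operator integrals, no structure theory of smooth operators and
no $H^1$--$\BMO$ duality, and it does not assume Peller's theorem on Hankel operators.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}
Given self-adjoint operators $H_0$, $H_1$ in a Hilbert space $\calH$, we are interested in the
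Schatten norms of
$$
D(f)=f(H_1)-f(H_0).
$$
If all one knows is that $H_1-H_0\in\Sch_p$, then $f$ has to be at least Lipschitz. This condition
is sufficient for $1<p<\infty$ \cite{PS}, and a slightly stronger one is sufficient for $p=1$
\cite{Peller1}. Frank and Pushnitski \cite{FP} found that hypotheses of the Kato smoothness type
allow much rougher functions, including unbounded ones when $p>1$. Applications to Schr\"odinger
operators appear in \cite{FP2}. Our purpose is to give a simpler proof of the main result of \cite{FP}.

\subsection{$\Sch_p$-valued smoothness and the main estimate}
Let $H$ be self-adjoint in $\calH$ and let $G$ be an $H$-bounded operator, not necessarily closable,
with values in a Hilbert space $\calK$. For $0<q\leq\infty$ put
\begin{equation}
\norm{G}_{q,H}=\sup_{\norm{\varphi}_{L^2}\leq1}\norm{G\varphi(H)}_q,
\label{a1}
\end{equation}
where $\varphi$ runs over bounded Borel functions of bounded support. Here $\norm{\cdot}_q$ is the
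(quasi-)norm of $\Sch_q$, and $\norm{\cdot}_\infty$ always means the operator norm. For $q<\infty$,
\eqref{a1} is the norm of the class $\Smooth_q(H)$ of \cite{FP}. For $q=\infty$ it is the norm of
the class $\Smooth(H)$ of operators smooth in the sense of Kato \cite{Kato}.

Throughout, $G_j$ is an $H_j$-bounded operator with values in $\calK$, and $H_1-H_0=G_1^*G_0$ in
the sense that
\begin{equation}
(u,H_1v)-(H_0u,v)=(G_0u,G_1v),\quad u\in\Dom H_0,\quad v\in\Dom H_1.
\label{a2}
\end{equation}
For a possibly unbounded Borel function $f$, the statement $D(f)\in\Sch_p$ means, as in \cite{FP},
that the form
$$
d_f[u,v]=(u,\overline f(H_1)v)-(f(H_0)u,v),\quad u\in\Dom f(H_0),\quad v\in\Dom f(H_1),
$$
equals $(D(f)u,v)$ for some operator $D(f)\in\Sch_p$.

Fix $w\in C_0^\infty(\bbR)$ with $w\geq0$, $\supp w\subset[1/2,2]$ and
$\sum_{j\in\bbZ}w(2^{-j}\tau)=1$ for $\tau>0$. The Besov class $B_{p,p}^{1/p}(\bbR)$ is defined by
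the finiteness of
$$
\norm{f}_{B_{p,p}^{1/p}}^p=\sum_{j\in\bbZ}\sum_\pm2^j\norm{f_j^\pm}_{L^p}^p,
\quad\text{where}\quad
\wh{f_j^\pm}(\tau)=w(\pm2^{-j}\tau)\wh f(\tau).
$$

\begin{theorem}[{\cite[Theorem 1.2]{FP}}]\label{thm.a}
Let $0<p<\infty$ and $0<q,r\leq\infty$ satisfy $\frac1p=\frac1q+\frac1r$. Assume \eqref{a2}, with
$\norm{G_0}_{q,H_0}$ and $\norm{G_1}_{r,H_1}$ finite. Then $D(f)\in\Sch_p$ for every
$f\in B_{p,p}^{1/p}(\bbR)\cap\BMO(\bbR)$, and
$$
\norm{D(f)}_p\leq C(p)\norm{f}_{B_{p,p}^{1/p}}\norm{G_0}_{q,H_0}\norm{G_1}_{r,H_1}.
$$
\end{theorem}

\subsection{Key ideas of the proof}
The proof in \cite{FP} builds a theory of double operator integrals for arbitrary bounded kernels.
This rests on Kato's representation of smooth operators, a Schatten class version of that
representation, and interpolation along analytic families of smooth operators. The Birman--Solomyak
formula is then extended to $\BMO$ by means of Fefferman's duality, the $*$-weak density of rational
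functions, and a separate operator norm bound \cite[Theorem 1.1]{FP}. Finally, Peller's theorem on
Hankel operators is quoted. We use none of these results.

Instead, we round the spectrum of $H_j$ to a lattice. The map $u\mapsto G_je^{itH_j}u$ then becomes
a finite Fourier sum $W_j$, and Duhamel's formula shows that, for a good function $f$, the operator
$D(f)$ is a weak limit of
$$
2\pi i\,W_1^*(\Gamma(f)\otimes I)W_0,
$$
where $\Gamma(f)$ is a scalar Hankel type operator. The point is that $W_jW_j^*$ is
\emph{block diagonal}, so one trace inequality (Lemma~\ref{lma.b1}) estimates this product.
The \emph{same} inequality, applied to a Fourier series for $\wh f$, estimates $\Gamma(f)$ for all
$0<p<\infty$ at once. To reach general $f$ we only need convergence in $L^2_\loc$.

\subsection{Earlier work}
We keep several ideas from \cite{FP}: the comparison with a Hankel operator, the splitting into two
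factors, the argument for exponents $q\leq2$, and the dense sets and treatment of singular vectors in
Lemma~\ref{lma.d2}. Expressing $D(f)$ through unitary groups and discretising spectral measures are
standard devices; see \cite{BS,PS}. The way we apply the Lieb--Thirring inequality to a block diagonal
operator was used by King \cite{King} for quantum channels.

Lemma~\ref{lma.c} is essentially the sufficiency half of Peller's theorem, due for $p<1$ also to Semmes;
see \cite[Chapter 6]{Peller}. The choice of a good sampling lattice comes from Peller's proof for
$p<1$. De la Salle \cite{dlS} mentions a short elementary proof of Peller's theorem by Ricard.
We have not seen it, and we claim no priority for the argument of Section~\ref{sec.c}.

\subsection{The structure of the paper}
Section~\ref{sec.b} contains the trace inequality and the bound for $W_j$. We estimate $\Gamma(f)$ in
Section~\ref{sec.c} and prove Theorem~\ref{thm.a} in Section~\ref{sec.d}. Section~\ref{sec.e}, which is
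not needed for the proof, recovers the precise constant of \cite{FP} and treats quasicommutators.

\subsection{Notation and standard facts}
Hilbert spaces are separable, inner products are linear in the first argument, and $E_H$ is the
spectral measure of $H$. The Fourier transform is normalised by
$f(x)=\int\wh f(\tau)e^{i\tau x}d\tau$. We identify $L^2(\bbR)\otimes\calK$ with $L^2(\bbR;\calK)$.
Besides H\"older's inequality for Schatten classes, we quote four facts.

\begin{enumerate}
\item[(F1)]
$\norm{\sum_nX_n}_s^\nu\leq\sum_n\norm{X_n}_s^\nu$ for $s>0$ and $\nu=\min\{s,1\}$; for $s<1$ see
\cite{Rotfeld,McCarthy}.
\item[(F2)]
The Lieb--Thirring inequality \cite{LT,Araki}: for bounded operators $X,Y\geq0$ and $s\geq1$, one has
$\Tr(XYX)^s\leq\Tr(X^sY^sX^s)$.
\item[(F3)]
The Fatou property: if $\liminf\norm{X_n}_p<\infty$ and $(X_nu,v)$ converges for $u$ and $v$ in dense
subspaces, then the limit is the form of an operator $X$ with $\norm{X}_p\leq\liminf\norm{X_n}_p$.
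(Indeed, $\norm{X}_p=\sup\norm{PXQ}_p$ over finite rank orthogonal projections $P$, $Q$.)
\item[(F4)]
If $f\in\BMO(\bbR)$, then $f\in L^2_\loc(\bbR)$ and $\int\abs{f(x)}(1+x^2)^{-1}dx<\infty$
\cite[Chapter VI]{Garnett}. We use nothing else about $\BMO$.
\end{enumerate}

\section{$\Sch_p$-valued smoothness}\label{sec.b}

\subsection{A trace inequality}

\begin{lemma}\label{lma.b1}
Let $A$, $B$ be bounded operators with $A^*A=\sum_ns_n^2P_n$, where $s_n\geq0$ and the $P_n$ are
mutually orthogonal projections. Then
$$
\norm{AB}_q^q\leq
\begin{cases}
\sum_ns_n^q\norm{P_nB}_q^q,&0<q\leq2,\\[3pt]
\sum_ns_n^q\Tr\bigl(P_n(BB^*)^{q/2}P_n\bigr),&2\leq q<\infty.
\end{cases}
$$
\end{lemma}
\begin{proof}
For $q\leq2$, apply (F1) with $s=q/2$ to $\abs{AB}^2=\sum_ns_n^2\abs{P_nB}^2$. For $q\geq2$, (F2) gives
$$
\norm{AB}_q^q=\Tr\bigl(\abs{A}BB^*\abs{A}\bigr)^{q/2}
\leq\Tr\bigl(\abs{A}^{q/2}(BB^*)^{q/2}\abs{A}^{q/2}\bigr),
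$$
and the last trace is the stated sum.
\end{proof}

\subsection{Discretised smooth operators}

\begin{lemma}\label{lma.b2}
Let $0<q\leq\infty$ and $\norm{G}_{q,H}<\infty$. Let $\{\Lambda_k\}$ be finitely many disjoint bounded
intervals of positive length, and let $\{e_k\}$ be orthonormal in $L^2(\bbR)$. Define
$W:\calH\to L^2(\bbR)\otimes\calK$ by
\begin{equation}
Wu=\sum_ke_k\otimes g_ku,\qquad g_k=\abs{\Lambda_k}^{-1/2}GE_H(\Lambda_k).
\label{b1}
\end{equation}
Then every bounded operator $a$ in $L^2(\bbR)$ satisfies
$$
\norm{(a\otimes I)W}_q\leq\norm{a}_q\norm{G}_{q,H}.
$$
\end{lemma}
\begin{proof}
Normalise $\norm{G}_{q,H}=1$. Definition \eqref{a1}, applied to step functions, says that
\begin{equation}
\Bigl\lVert\sum_k\alpha_kg_k\Bigr\rVert_q\leq1\quad\text{whenever}\quad\sum_k\abs{\alpha_k}^2\leq1.
\label{b2}
\end{equation}
In particular, $\norm{g_k}_q\leq1$. Since the intervals are disjoint, $g_kg_l^*=0$ for $k\neq l$, and so
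\begin{equation}
WW^*=\sum_k(\cdot,e_k)e_k\otimes g_kg_k^*.
\label{b3}
\end{equation}
Hence $\norm{W}_\infty\leq1$, which settles the case $q=\infty$.

For $q<\infty$ we may assume $a\in\Sch_q$ and write $a^*a=\sum_ns_n^2(\cdot,\psi_n)\psi_n$ with
orthonormal $\psi_n$. Apply Lemma~\ref{lma.b1} with $A=a\otimes I$, $B=W$ and
$P_n=(\cdot,\psi_n)\psi_n\otimes I$. Bessel's inequality, together with \eqref{b2} and \eqref{b3}, gives
\begin{gather*}
\norm{P_nW}_q=\Bigl\lVert\sum_k(e_k,\psi_n)g_k\Bigr\rVert_q\leq1,\\
\Tr\bigl(P_n(WW^*)^{q/2}P_n\bigr)=\sum_k\abs{(e_k,\psi_n)}^2\norm{g_k}_q^q\leq1.
\end{gather*}
In both cases of that lemma we get $\norm{(a\otimes I)W}_q^q\leq\sum_ns_n^q=\norm{a}_q^q$.
\end{proof}

\section{The map $f\mapsto\Gamma(f)$}\label{sec.c}

For $\wh f\in C_0^\infty(\bbR)$, let $\Gamma(f)$ be the operator in $L^2(\bbR)$ with the bounded,
compactly supported integral kernel
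$$
\gamma_f(t,s)=
\begin{cases}
\wh f(t+s),&t,s>0,\\
-\wh f(t+s),&t,s<0,\\
0,&\text{otherwise.}
\end{cases}
$$

\begin{lemma}\label{lma.c}
Let $0<p<\infty$, and let $f=\sum_{j,\pm}h_j^\pm$ be a finite sum of Schwartz functions with
$\supp\wh{h_j^\pm}\subset\pm[0,2^{j+2}]$. Then, with $C_0(p)$ depending only on $p$,
$$
\norm{\Gamma(f)}_p^p\leq C_0(p)^p\sum_{j,\pm}2^j\norm{h_j^\pm}_{L^p}^p.
$$
\end{lemma}
\begin{proof}
The operator $\Gamma(f)$ is the orthogonal sum of its parts $\Gamma_\pm$ in $L^2(\bbR_\pm)$, and
$\Gamma_\pm$ involves only the functions $h_j^\pm$. By reflection it suffices to estimate $\Gamma_+$.
Write $h_j=h_j^+$ and $\sigma_j=2^{j+2}$.

\emph{Step 1: Fourier series.}
The mean of $\sum_{k\in\bbZ}\abs{h_j(\theta+\pi k/\sigma_j)}^p$ over $\theta\in(0,\pi/\sigma_j)$ is
$\frac{\sigma_j}\pi\norm{h_j}_{L^p}^p$. So we can choose $\theta_j$ such that, with
$x_{jk}=\theta_j+\pi k/\sigma_j$ and $c_{jk}=h_j(x_{jk})$,
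\begin{equation}
\sum_k\abs{c_{jk}}^p\leq\frac{\sigma_j}\pi\norm{h_j}_{L^p}^p.
\label{c1}
\end{equation}
The functions $e_{jk}(t)=(2\sigma_j)^{-1/2}e^{-ix_{jk}t}$, $k\in\bbZ$, form an orthonormal basis of
$L^2(0,2\sigma_j)$; we extend them by zero. The coefficients of $\wh h_j$ in this basis are
$(2\sigma_j)^{-1/2}c_{jk}$, and they decay rapidly in $k$. Therefore
$$
\wh h_j(t+s)=\sum_kc_{jk}e_{jk}(t)e_{jk}(s),\quad 0<t,s<\sigma_j,
$$
while $\wh h_j(t+s)=0$ for all other $t,s>0$. Define $X:L^2(\bbR_+)\to\ell^2(\bbZ^2)$ by
$$
(X\phi)_{jk}=\abs{c_{jk}}^{1/2}\int_0^{\sigma_j}e_{jk}(t)\phi(t)\,dt.
$$
The expansion says that $\Gamma_+=\widetilde X^*UX$, where $\widetilde X\phi=\overline{X\overline\phi}$
and $U$ is a diagonal unitary operator carrying the phases of the $c_{jk}$. As $X$ and $\widetilde X$
have the same singular values, H\"older's inequality gives $\norm{\Gamma_+}_p\leq\norm{X}_{2p}^2$.

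\emph{Step 2: a geometric series.}
Write $X=\sum_{m\geq0}X_m$, where $X_m$ is defined like $X$, but with the integral taken over
$\Delta_{jm}=(2^{-m-1}\sigma_j,2^{-m}\sigma_j)$. For fixed $m$ these intervals are disjoint. Hence
$X_m$ is the orthogonal sum over $j$ of the operators $A_j\1_{\Delta_{jm}}$, where
$$
A_j\phi=\bigl\{\abs{c_{jk}}^{1/2}(\phi,\overline{e_{jk}})\bigr\}_{k\in\bbZ}.
$$
Apply Lemma~\ref{lma.b1} with $q=2p$, $A=A_j$, $B=\1_{\Delta_{jm}}$ and the rank one projections onto
the functions $\overline{e_{jk}}$. Since $\norm{\1_{\Delta_{jm}}e_{jk}}_{L^2}^2=2^{-m-2}$, we obtain
$$
\norm{X_m}_{2p}^{2p}=\sum_j\norm{A_j\1_{\Delta_{jm}}}_{2p}^{2p}
\leq2^{-(m+2)\min\{p,1\}}\sum_{j,k}\abs{c_{jk}}^p.
$$
Summing over $m$ by (F1), we find
$\norm{\Gamma_+}_p^p\leq\norm{X}_{2p}^{2p}\leq C\sum_{j,k}\abs{c_{jk}}^p$ with $C$ depending only on $p$.
Now use \eqref{c1}.
\end{proof}

\section{The map $f\mapsto D(f)$}\label{sec.d}

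From now on $p,q,r$ and $H_j$, $G_j$ are as in Theorem~\ref{thm.a}. We set
$$
M=\norm{G_0}_{q,H_0}\norm{G_1}_{r,H_1},\qquad E_j=E_{H_j},\qquad
\calD_j=\bigcup_{R>0}\Ran E_j(-R,R).
$$

\subsection{Band-limited functions}
Let $u\in\calD_0$ and $v\in\calD_1$. Differentiating $(e^{isH_0}u,e^{-i(\tau-s)H_1}v)$ in $s$ and using
\eqref{a2}, we get Duhamel's formula
\begin{equation}
\bigl((e^{i\tau H_1}-e^{i\tau H_0})u,v\bigr)
=i\int_0^\tau\bigl(G_0e^{isH_0}u,G_1e^{-i(\tau-s)H_1}v\bigr)\,ds,\quad\tau\in\bbR.
\label{d1}
\end{equation}

\begin{lemma}\label{lma.d1}
If $\wh f\in C_0^\infty(\bbR)$ and $\Gamma(f)\in\Sch_p$, then $\norm{D(f)}_p\leq2\pi M\norm{\Gamma(f)}_p$.
\end{lemma}
\begin{proof}
Write $\Gamma=\Gamma(f)$. Integrating \eqref{d1} against $\wh f(\tau)$ and putting $t=\tau-s$, we find
\begin{equation}
(D(f)u,v)=i\iint\gamma_f(t,s)\bigl(G_0e^{isH_0}u,G_1e^{-itH_1}v\bigr)\,ds\,dt.
\label{d2}
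\end{equation}
For $N\in\bbN$ and $\abs{k}\leq N^2$, let
$$
\Lambda_k=[\tfrac kN,\tfrac{k+1}N),\qquad e_k(t)=(2\pi N)^{-1/2}e^{itk/N}\1_{(-\pi N,\pi N)}(t).
$$
Let $W_0$ be the operator \eqref{b1} built from $G_0$, $H_0$, $\{e_k\}$, and let $W_1$ be the one built
from $G_1$, $H_1$, $\{\overline{e_k}\}$. Each $u\in\calD_0$ lies in some subspace $\Ran E_0(-R,R)$, and
$G_0$ is bounded on this subspace. So, as $N\to\infty$,
$$
\sqrt{2\pi}\,(W_0u)(s)=G_0\sum_ke^{isk/N}E_0(\Lambda_k)u\longrightarrow G_0e^{isH_0}u
$$
uniformly for $s$ in bounded sets. Likewise $\sqrt{2\pi}\,(W_1v)(t)\to G_1e^{-itH_1}v$. Since $\gamma_f$
is bounded and has compact support, \eqref{d2} becomes
$$
(D(f)u,v)=2\pi i\lim_{N\to\infty}\bigl(W_1^*(\Gamma\otimes I)W_0u,v\bigr),
\quad u\in\calD_0,\quad v\in\calD_1.
$$
The polar decomposition $\Gamma=\omega\abs{\Gamma}$ gives $\Gamma=a_1^*a_0$ with $a_0=\abs{\Gamma}^{p/q}$
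and $a_1=\abs{\Gamma}^{p/r}\omega^*$, where $\abs{\Gamma}^0=I$ if $q$ or $r$ is infinite. By H\"older's
inequality and Lemma~\ref{lma.b2},
$$
\norm{W_1^*(\Gamma\otimes I)W_0}_p
\leq\norm{(a_1\otimes I)W_1}_r\norm{(a_0\otimes I)W_0}_q
\leq M\norm{a_1}_r\norm{a_0}_q\leq M\norm{\Gamma}_p.
$$
The claim follows from (F3).
\end{proof}

\subsection{Passing to the limit}

\begin{lemma}\label{lma.d2}
Let $f_n$, $f$ be Borel functions in $L^2_\loc(\bbR)$ with $f_n\to f$ in $L^2_\loc(\bbR)$. If
$D(f_n)\in\Sch_p$ and $K:=\liminf\norm{D(f_n)}_p<\infty$, then $D(f)\in\Sch_p$ and $\norm{D(f)}_p\leq K$.
\end{lemma}
\begin{proof}
Suppose first that $u\in\calD_0$ lies in the singular subspace of $H_0$. Then $u=E_0(Z)u$ for a bounded
Lebesgue null set $Z$. The function $\varphi(x)=e^{isx}\1_Z(x)$ has $L^2$ norm zero, so
$G_0e^{isH_0}u=G_0\varphi(H_0)u=0$ by \eqref{a1}. By \eqref{d1} and density,
$(e^{i\tau H_1}u,v)=(e^{i\tau H_0}u,v)$ for all $\tau$, all $H_0$-singular $u$ and all $v$. The measures
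$(E_1(\cdot)u,v)$ and $(E_0(\cdot)u,v)$ therefore coincide, and $d_f[u,v]=0$ whenever it is defined.
The same applies if $v$ is $H_1$-singular. So it is enough to represent $d_f$ on the absolutely
continuous subspaces $\calH_j^{\rm ac}$ of $H_j$, and then to extend the operator by zero.

Let $\calL_j\subset\calH_j^{\rm ac}$ be the dense subspace of vectors whose $H_j$-spectral measure has a
bounded density of compact support. For $u\in\calL_0$ and $v\in\calL_1$ we have
$f_n(H_0)u\to f(H_0)u$ and $\overline{f_n}(H_1)v\to\overline f(H_1)v$, so $(D(f_n)u,v)\to d_f[u,v]$.
By (F3) there is an operator $D:\calH_0^{\rm ac}\to\calH_1^{\rm ac}$ with $\norm{D}_p\leq K$ and
$d_f[u,v]=(Du,v)$ on $\calL_0\times\calL_1$.

Finally, if $u\in\calH_j^{\rm ac}\cap\Dom f(H_j)$ has spectral density $\rho$, then the vectors
$E_j(\{x:\abs{x}\leq n,\ \rho(x)\leq n\})u\in\calL_j$ tend to $u$ in the graph norm of $f(H_j)$.
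Hence the identity $d_f[u,v]=(Du,v)$ extends to all absolutely continuous $u$, $v$ in the domain of $d_f$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.a}}
Put $f^{(N)}=\sum_{\abs{j}\leq N}(f_j^++f_j^-)$. Choose $\eta$ with $\wh\eta\in C_0^\infty(\bbR)$ and
$\abs{\eta}\leq\eta(0)=1$, and let $\eta_\delta(x)=\eta(\delta x)$. For fixed $N$ and small $\delta>0$,
the functions $h_j^\pm=\eta_\delta f_j^\pm$, $\abs{j}\leq N$, satisfy the hypotheses of Lemma~\ref{lma.c},
and $\abs{h_j^\pm}\leq\abs{f_j^\pm}$. Lemmas~\ref{lma.c} and \ref{lma.d1} give
$$
\norm{D(\eta_\delta f^{(N)})}_p\leq2\pi C_0(p)M\norm{f}_{B_{p,p}^{1/p}}.
$$
Letting $\delta\to0$ and using Lemma~\ref{lma.d2}, we get the same bound for $D(f^{(N)})$. Adding a
constant to $f^{(N)}$ does not change this operator. So a second application of Lemma~\ref{lma.d2}
finishes the proof, provided that
\begin{equation}
f^{(N)}+c_N\to f\quad\text{in $L^2_\loc(\bbR)$ for some constants $c_N$.}
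\label{d3}
\end{equation}

To check \eqref{d3}, define a Schwartz function $\Phi$ by
$2\pi\wh\Phi(\tau)=1-\sum_{j\geq1}w(2^{-j}\abs{\tau})$, and let $\Phi_b(x)=b\Phi(bx)$. Then $\int\Phi=1$ and
$$
f^{(N)}=f*\Phi_{2^N}-f*\Phi_{2^{-N-1}}.
$$
Fix $R>0$ and recall (F4). As $b\to\infty$, we have $f*\Phi_b\to f$ in $L^2(-R,R)$. Indeed,
$f\1_{(-2R,2R)}\in L^2$, and the rest of $f$ contributes $O(1/b)$ because $\abs{\Phi_b(x)}\leq C/(bx^2)$.
As $b\to0$, dominated convergence gives
$$
\sup_{\abs{x}\leq R}\abs{(f*\Phi_b)'(x)}\leq C_R\int\frac{\abs{f(y)}}{b^{-2}+y^2}\,dy\to0.
$$
Thus \eqref{d3} holds with $c_N=(f*\Phi_{2^{-N-1}})(0)$. \qed

\section{The constant and an extension}\label{sec.e}

\subsection{The constant}
For a tempered distribution $f$, the kernel $\gamma_f$ defines a form $\Gamma(f)$ on
$C_0^\infty(\bbR\setminus\{0\})$. Its value on a given pair of functions involves $\wh f$ only on a compact
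subset of $\bbR\setminus\{0\}$. Let $f$ be as in Theorem~\ref{thm.a}. Lemma~\ref{lma.c}, applied to
differences, shows that $\Gamma(\eta_\delta f^{(N)})$ converges in $\Sch_p$ as $\delta\to0$, and that these
limits converge in $\Sch_p$ as $N\to\infty$. Testing on $C_0^\infty(\bbR\setminus\{0\})$ identifies the
limits as $\Gamma(f^{(N)})$ and $\Gamma(f)$. Lemmas~\ref{lma.d1} and \ref{lma.d2} therefore yield
$$
\norm{D(f)}_p\leq2\pi M\norm{\Gamma(f)}_p.
$$
Up to the Fourier transform, a reflection and a sign, the two parts of $\Gamma(f)$ are the Hankel
operators $P_+fP_-$ and $P_-fP_+$, where $P_\pm$ are the Hardy projections. So one can take $C(p)$ to be
$2\pi$ times any admissible constant in the bound
$$
\bigl(\norm{P_+fP_-}_p^p+\norm{P_-fP_+}_p^p\bigr)^{1/p}\leq C\norm{f}_{B_{p,p}^{1/p}}.
$$
This is the form of the constant in \cite[Theorem 6.5]{FP}.

\subsection{Quasicommutators}
Let $J$ be a bounded operator in $\calH$, and replace the left side of \eqref{a2} by
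$(Ju,H_1v)-(JH_0u,v)$. Then \eqref{d1} holds with $e^{i\tau H_1}J-Je^{i\tau H_0}$ on the left. The rest of
Section~\ref{sec.d} applies unchanged to the form $(Ju,\overline f(H_1)v)-(Jf(H_0)u,v)$; in
Lemma~\ref{lma.d2} one compares the measures $(E_1(\cdot)Ju,v)$ and $(JE_0(\cdot)u,v)$. Hence the estimate
of Theorem~\ref{thm.a} also holds for $f(H_1)J-Jf(H_0)$, as in \cite[Section 7.2]{FP}.

\end{document}
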